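\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Multi-parameter pseudo-differential operators: a short proof]{A short proof of the $L^{p}$ estimates for multi-linear and multi-parameter pseudo-differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W. Dai and G. Lu extended the multi-parameter Coifman-Meyer theorem of C. Muscalu, J. Pipher, T. Tao and C. Thiele from multipliers to pseudo-differential operators. We obtain this extension, for all exponents and any number of functions and parameters, from an integration by parts and a Fourier series. No paraproducts, frequency decompositions or kernel estimates are needed to pass from multipliers to variable symbols.
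\end{abstract}
\maketitle
{\small {\bf Keywords:} Multi-linear pseudo-differential operators; Multi-parameter multipliers; Localized $L^{p}$ estimates; Polynomial weights.}

\section{Introduction}

\subsection{Background}
Let $n,d\geq1$. A bounded symbol $a(x,\xi)$, where $x\in\R^{d}$ and $\xi=(\xi_{1},\dots,\xi_{n})\in(\R^{d})^{n}$, acts on Schwartz functions $f_{1},\dots,f_{n}\in\mathcal{S}(\R^{d})$ by
\begin{equation}\label{operator}
T_{a}(f_{1},\dots,f_{n})(x):=\int_{\R^{nd}}a(x,\xi)\,e^{2\pi ix\cdot(\xi_{1}+\dots+\xi_{n})}\prod_{j=1}^{n}\widehat{f_{j}}(\xi_{j})\,d\xi.
\end{equation}
We are concerned with bounds from $L^{p_{1}}\times\dots\times L^{p_{n}}$ to $L^{p}$, where
\begin{equation}\label{exponents}
1<p_{1},\dots,p_{n}\leq\infty,\qquad \frac1p=\frac1{p_{1}}+\dots+\frac1{p_{n}}>0.
\end{equation}
For a H\"ormander-Mikhlin multiplier $a=m(\xi)$, these bounds form the Coifman-Meyer theorem (see \cite{CM,GT,KS}).

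In the $d$-parameter theory each coordinate direction has its own scale. Write $\xi_{j}=(\xi_{j}^{1},\dots,\xi_{j}^{d})$ and collect the $k$-th coordinates in $\bar\xi_{k}:=(\xi_{1}^{k},\dots,\xi_{n}^{k})\in\R^{n}$. Multi-indices in $\xi$ are grouped in the same way, so that $\partial_{\xi}^{\alpha}=\partial_{\bar\xi_{1}}^{\alpha_{1}}\cdots\partial_{\bar\xi_{d}}^{\alpha_{d}}$. For a function $m$ that is smooth on $\Omega:=\{\xi:\bar\xi_{k}\neq0\text{ for all }k\}$, put
\[
[m]_{N}:=\max_{|\alpha|\leq N}\,\sup_{\xi\in\Omega}\,|\partial_{\xi}^{\alpha}m(\xi)|\prod_{k=1}^{d}|\bar\xi_{k}|^{|\alpha_{k}|}.
\]
The following multiplier theorem is due to Muscalu, Pipher, Tao and Thiele; see \cite[Theorem 1.1]{MPTT1} for $n=d=2$ and \cite[Theorem 1.3]{MPTT2} for the general case.\footnote{These papers ask for sufficiently many derivatives, say $N_{0}$, and leave the dependence on $m$ implicit. The form \eqref{multiplier} follows from their statement by Baire's theorem. Indeed, $\{m\in C^{\infty}(\Omega):[m]_{N_{0}}<\infty\}$ is a Fr\'echet space under $[\,\cdot\,]_{N_{0}}$ and the seminorms of $C^{\infty}(\Omega)$. On it the operator quasi-norm of $T_{m}$ is finite and, by Fatou's lemma, lower semicontinuous. It is therefore bounded on a neighborhood of $0$, and every such neighborhood contains a set $\{[m]_{N}<\varepsilon\}$.}

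\begin{thm}[\cite{MPTT1,MPTT2}]\label{MPTT}
Assume \eqref{exponents}. There are an integer $N$ and a constant $C$, depending only on $n$, $d$ and the exponents, such that
\begin{equation}\label{multiplier}
\|T_{m}(f_{1},\dots,f_{n})\|_{L^{p}}\leq C\,[m]_{N}\prod_{j=1}^{n}\|f_{j}\|_{L^{p_{j}}}
\end{equation}
for all $m\in C^{\infty}(\Omega)$ with $[m]_{N}<\infty$ and all $f_{1},\dots,f_{n}\in\mathcal{S}(\R^{d})$.
\end{thm}

This theorem left open the case of symbols depending on $x$, which was raised as a question in the book of Muscalu and Schlag \cite{MS} and settled by Dai and Lu \cite{DL}. A symbolic calculus for such operators was developed by Hong and Lu \cite{HL}. More recently, Cao, Du, Liu, Si and Yabuta \cite{CDLSY} obtained weighted estimates for a larger class of bilinear, bi-parameter symbols, by an argument that involves a Littlewood-Paley decomposition of the symbol and bi-parameter kernel estimates.

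\subsection{Main results}
We give a short proof of the theorem of Dai and Lu. For $a\in C^{\infty}(\R^{d}\times\R^{nd})$, put
\begin{equation}\label{norm}
\|a\|_{K,L}:=\max_{|\gamma|\leq K,\ |\alpha|\leq L}\ \sup_{x,\xi}\,|\partial_{x}^{\gamma}\partial_{\xi}^{\alpha}a(x,\xi)|\prod_{k=1}^{d}(1+|\bar\xi_{k}|)^{|\alpha_{k}|}.
\end{equation}
The hypothesis in \cite{DL} is that $\|a\|_{K,L}<\infty$ for sufficiently large $K$ and $L$. Below, $N$ is always the integer from Theorem \ref{MPTT}, and the constants implied by $\lesssim$ depend only on $n$, $d$ and the exponents. With the number of derivatives made explicit, the main theorem of \cite{DL} reads as follows.

\begin{thm}[\cite{DL}]\label{main}
Let $n=d=2$, assume \eqref{exponents}, and suppose that $\|a\|_{4,N+4}<\infty$. Then, for all $f,g\in\mathcal{S}(\R^{2})$,
\[
\|T_{a}(f,g)\|_{L^{p}(\R^{2})}\lesssim\|a\|_{4,N+4}\,\|f\|_{L^{p_{1}}(\R^{2})}\|g\|_{L^{p_{2}}(\R^{2})}.
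\]
\end{thm}

Dai and Lu also state the $n$-linear, $d$-parameter version. Our argument is the same for all $n$ and $d$, so we prove that version directly.

\begin{thm}[\cite{DL}]\label{general}
Let $n,d\geq1$ and assume \eqref{exponents}. Put $\rho:=\min(1,p)$, let $K$ be the least integer greater than $d/\rho$, and suppose that $\|a\|_{K,N+nd}<\infty$. Then, for all $f_{1},\dots,f_{n}\in\mathcal{S}(\R^{d})$,
\begin{equation}\label{global}
\|T_{a}(f_{1},\dots,f_{n})\|_{L^{p}}\lesssim\|a\|_{K,N+nd}\prod_{j=1}^{n}\|f_{j}\|_{L^{p_{j}}}.
\end{equation}
\end{thm}

\begin{rem}
If $n=d=2$, then $\rho>\frac12$ and hence $K\leq4$. Thus Theorem \ref{general} contains Theorem \ref{main}. The cases $p<1$ and $p_{j}=\infty$ are included. The extension of $T_{a}$ to arbitrary $f_{j}\in L^{p_{j}}$ is described in Remark \ref{extension}.
\end{rem}

\subsection{Outline of the proof strategy}
Like \cite{DL}, we take Theorem \ref{MPTT} as given. It is the only result we quote.

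The scheme for removing the dependence on $x$ is classical. One proves an estimate on a cube of fixed size, in which the inputs carry weights decaying away from the cube, and then adds up over all positions of the cube. This goes back to Coifman and Meyer \cite{CM}. The variant with a Fourier series in $x$, which we follow, is the one of Muscalu presented in \cite{MS} and used in \cite{DL}.

The difficulty is to produce the decaying weights, since \eqref{multiplier} has none. They have been obtained from kernel decay, as in \cite{BK}, or from a localized time-frequency analysis, as in \cite{Be}. With several parameters, an input can be far from the cube in one coordinate and close to it in another, so that the kernel remains singular. Dai and Lu deal with this by splitting the operator into sixteen paraproducts and discretizing them. They then estimate main, hybrid and error terms, with the help of the one-parameter and bi-parameter discrete paraproduct theorems.

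We replace that analysis by an identity. If $w$ is a polynomial without real zeros, integration by parts in $\xi$ gives
\[
T_{a}(f_{1},\dots,f_{n})=T_{b}(f_{1}/w,\dots,f_{n}/w),
\]
where $b$ is a finite sum of $\xi$-derivatives of $a$ multiplied by polynomials in $x$. While $x$ stays in a fixed cube, $b$ obeys the same kind of bounds as $a$. An \emph{unweighted} estimate for $T_{b}$ on the cube is therefore already a \emph{weighted} estimate for $T_{a}$.

Exchanging polynomial weights for $\xi$-derivatives is a familiar device. Products of first-order factors like ours appear in Hwang's proof of the Calder\'on-Vaillancourt theorem \cite{Hw}, and a related integration by parts yields local $L^{2}$ bounds for bilinear operators in \cite{BBMNT}. The point of this note is that the device turns Theorem \ref{MPTT} into its own localized version, without any reference to its proof.

Section 2 fixes the weight and lists the elementary facts we use. Section 3 reduces Theorem \ref{general} to an estimate on one cube, and Section 4 proves that estimate.

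\section{Notations and preliminaries}

We write $\hat g(\eta)=\int g(y)e^{-2\pi iy\cdot\eta}\,dy$. Norms are taken over $\R^{d}$ unless a domain is shown. Let $Q:=[-\frac14,\frac14]^{d}$, and fix $\chi\in C_{c}^{\infty}((-\frac12,\frac12)^{d})$ with $\chi=1$ on $Q$. Our weight is the polynomial
\[
w(y):=\prod_{k=1}^{d}(1-2\pi iy_{k}),\qquad y\in\R^{d}.
\]
The function $1/w$ belongs to $L^{s}$ for every $1<s\leq\infty$. All its derivatives are bounded, so $f/w$ is a Schwartz function whenever $f$ is. Differentiation under the integral sign gives
\begin{equation}\label{hat}
\widehat{wg}(\eta)=\Big[\prod_{k=1}^{d}(1+\partial_{\eta_{k}})\Big]\hat g(\eta),\qquad g\in\mathcal{S}(\R^{d}).
\end{equation}

Since $1+|\bar\xi_{k}|\geq1$, the definition \eqref{norm} shows that
\begin{equation}\label{stable}
\|\partial_{\xi}^{\beta}a\|_{K,L}\leq\|a\|_{K,L+|\beta|}
\end{equation}
for every multi-index $\beta$. This is where it matters that \eqref{norm} contains $1+|\bar\xi_{k}|$ rather than $|\bar\xi_{k}|$.

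Finally, with $\rho=\min(1,p)$, any sequence of measurable functions satisfies
\begin{equation}\label{triangle}
\Big\|\sum_{l}|G_{l}|\Big\|_{L^{p}}^{\rho}\leq\sum_{l}\|G_{l}\|_{L^{p}}^{\rho}.
\end{equation}

\section{Reduction to a localized estimate}

We show that Theorem \ref{general} follows from an estimate on the single cube $Q$.

\begin{prop}\label{localprop}
Under the hypotheses of Theorem \ref{general},
\begin{equation}\label{local}
\|T_{a}(f_{1},\dots,f_{n})\|_{L^{p}(Q)}\lesssim\|a\|_{K,N+nd}\prod_{j=1}^{n}\|f_{j}/w\|_{L^{p_{j}}}.
\end{equation}
\end{prop}

Assume the proposition. For $z\in\R^{d}$, the symbol $a_{z}(x,\xi):=a(x+z,\xi)$ has the same norms \eqref{norm} as $a$, and \eqref{operator} gives
\[
T_{a}(f_{1},\dots,f_{n})(x+z)=T_{a_{z}}\big(f_{1}(\cdot+z),\dots,f_{n}(\cdot+z)\big)(x).
\]
Hence, with $F_{j}(z):=\|f_{j}(\cdot+z)/w\|_{L^{p_{j}}}$,
\begin{equation}\label{translated}
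\|T_{a}(f_{1},\dots,f_{n})\|_{L^{p}(z+Q)}\lesssim\|a\|_{K,N+nd}\prod_{j=1}^{n}F_{j}(z).
\end{equation}
Take the $L^{p}$ quasi-norm of both sides in $z$. By Fubini's theorem, the left side becomes $|Q|^{1/p}\|T_{a}(f_{1},\dots,f_{n})\|_{L^{p}}$. On the right side, apply H\"older's inequality and the bound
\[
\|F_{j}\|_{L^{p_{j}}}\leq\|1/w\|_{L^{p_{j}}}\|f_{j}\|_{L^{p_{j}}}\lesssim\|f_{j}\|_{L^{p_{j}}},
\]
which is Fubini's theorem again if $p_{j}<\infty$ and is immediate if $p_{j}=\infty$. The result is \eqref{global}.

\section{Proof of Theorem \ref{general}}

It remains to prove Proposition \ref{localprop}. Put $g_{j}:=f_{j}/w\in\mathcal{S}(\R^{d})$.

\subsection{Transfer of the weight to the symbol}
By \eqref{hat},
\[
\prod_{j=1}^{n}\widehat{f_{j}}(\xi_{j})=\Big[\prod_{j=1}^{n}\prod_{k=1}^{d}\big(1+\partial_{\xi_{j}^{k}}\big)\Big]\big(\widehat{g_{1}}(\xi_{1})\cdots\widehat{g_{n}}(\xi_{n})\big).
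\]
Insert this into \eqref{operator} and integrate by parts once in each of the $nd$ variables $\xi_{j}^{k}$. There are no boundary terms, because the $\widehat{g_{j}}$ are Schwartz functions and the $\xi$-derivatives of $a$ of order at most $nd$ are bounded. The derivative $\partial_{\xi_{j}^{k}}$ multiplies the exponential in \eqref{operator} by $2\pi ix_{k}$, so we obtain
\begin{equation}\label{identity}
T_{a}(f_{1},\dots,f_{n})=T_{b}(g_{1},\dots,g_{n}),
\end{equation}
where
\[
b(x,\xi):=\Big[\prod_{j=1}^{n}\prod_{k=1}^{d}\big(1-2\pi ix_{k}-\partial_{\xi_{j}^{k}}\big)\Big]a(x,\xi).
\]
Multiplying out gives $b=\sum_{\beta\in\{0,1\}^{nd}}P_{\beta}(x)\,\partial_{\xi}^{\beta}a$, with polynomials $P_{\beta}$ that do not depend on $a$. Each $\chi P_{\beta}$ is a fixed smooth function of $x$ with compact support. The Leibniz rule in $x$ and \eqref{stable} therefore give
\begin{equation}\label{bnorm}
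\|\chi b\|_{K,N}\lesssim\|a\|_{K,N+nd}.
\end{equation}

\subsection{Estimates of the Fourier coefficients}
For $l\in\Z^{d}$, define the smooth multiplier
\[
m_{l}(\xi):=\int_{\R^{d}}\chi(x)\,b(x,\xi)\,e^{-2\pi il\cdot x}\,dx.
\]
Differentiate in $\xi$ under the integral sign. If $l\neq0$, also integrate by parts $K$ times in a variable $x_{k}$ for which $|l_{k}|$ is largest. Together with \eqref{bnorm}, this yields
\begin{equation}\label{decay}
[m_{l}]_{N}\lesssim(1+|l|)^{-K}\|\chi b\|_{K,N}\lesssim(1+|l|)^{-K}\|a\|_{K,N+nd}.
\end{equation}
The numbers $m_{l}(\xi)$ are the Fourier coefficients of the smooth function $\chi\,b(\cdot,\xi)$, which is supported inside $(-\frac12,\frac12)^{d}$. As $\chi=1$ on $Q$,
\begin{equation}\label{series}
b(x,\xi)=\sum_{l\in\Z^{d}}e^{2\pi il\cdot x}\,m_{l}(\xi),\qquad x\in Q,\ \xi\in\R^{nd}.
\end{equation}
Since $K>d$, the series converges uniformly by \eqref{decay}.

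\subsection{Conclusions}
We may thus integrate \eqref{series} term by term in the definition of $T_{b}$. By \eqref{identity},
\[
T_{a}(f_{1},\dots,f_{n})(x)=\sum_{l\in\Z^{d}}e^{2\pi il\cdot x}\,T_{m_{l}}(g_{1},\dots,g_{n})(x),\qquad x\in Q.
\]
Now \eqref{triangle}, Theorem \ref{MPTT} and \eqref{decay} give
\begin{align*}
\|T_{a}(f_{1},\dots,f_{n})\|_{L^{p}(Q)}^{\rho}
&\leq\sum_{l\in\Z^{d}}\|T_{m_{l}}(g_{1},\dots,g_{n})\|_{L^{p}}^{\rho}\\
&\lesssim\Big(\|a\|_{K,N+nd}\prod_{j=1}^{n}\|g_{j}\|_{L^{p_{j}}}\Big)^{\rho}\sum_{l\in\Z^{d}}(1+|l|)^{-K\rho}.
\end{align*}
The last sum is finite because $K\rho>d$. Since $g_{j}=f_{j}/w$, this is \eqref{local}. Proposition \ref{localprop} is proved, and with it Theorems \ref{general} and \ref{main}. \qed

\subsection{Remarks on the localized estimate}

\begin{rem}
With $w^{M}$ in place of $w$, each factor in the definition of $b$ is raised to the power $M$. The same proof then gives \eqref{local} with $f_{j}/w^{M}$ and $\|a\|_{K,N+Mnd}$ on the right side, and with a constant depending also on $M$. For $n=d=2$ and $M=100$, this recovers the localized estimate on which \cite{DL} rests (formula (3.3) in the arXiv version).
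\end{rem}

\begin{rem}\label{extension}
If all $p_{j}$ are finite, $T_{a}$ extends to $L^{p_{1}}\times\dots\times L^{p_{n}}$ by density. Otherwise the localized estimate supplies the extension. Put $s_{j}:=p_{j}$ if $p_{j}<\infty$ and $s_{j}:=2$ if $p_{j}=\infty$. Assume, as the hypothesis of \cite{DL} permits, that $a$ has enough derivatives for the exponents $s_{j}$ as well.

Given $f_{j}\in L^{p_{j}}$, choose Schwartz functions $f_{j}^{\nu}$ tending to $f_{j}$, in norm if $p_{j}<\infty$ and boundedly almost everywhere if $p_{j}=\infty$. For every $z$, the functions $f_{j}^{\nu}(\cdot+z)/w$ converge in $L^{s_{j}}$. By multi-linearity and \eqref{translated} for the exponents $s_{j}$, the sequence $T_{a}(f_{1}^{\nu},\dots,f_{n}^{\nu})$ converges in measure on every cube $z+Q$. Interlacing two approximating sequences shows that the limit depends only on $f_{1},\dots,f_{n}$, so it defines a multi-linear extension of $T_{a}$. We can arrange that $\|f_{j}^{\nu}\|_{L^{p_{j}}}\leq\|f_{j}\|_{L^{p_{j}}}$, and Fatou's lemma then gives \eqref{global} for the extension.
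\end{rem}

\end{document}
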